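\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\H{\mathfrak H}
\def\g{\mathfrak g}
\def\slt{\mathfrak{sl}_2}
\def\one{\mathbf 1}

\begin{document}

\title{A gap theorem for curves in Hilbert modular varieties}
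\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of a curve of genus $g$ with $s$ punctures in a Hilbert modular variety of dimension $n$ is at most $n(2g-2+s)$, and entire curves satisfy a Second Main Theorem with the same constant $n$. We show that Shimura curves are the only obstruction to lowering this constant. For every other curve of gonality $\gamma$, it can be replaced by $(1-\delta(\gamma))n$, uniformly over all totally real fields, and also by $n-c(n,\epsilon)\gamma^{-5/6-\epsilon}$. This gives a power saving in the Arakelov inequality in every genus. For entire curves we obtain the constant $(1-\delta)n$, with $\delta>0$ absolute.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the Arakelov inequality. Let $C$ be a smooth complex projective curve of genus $g$, let $S\subset C$ consist of $s$ points, and put $\chi=2g-2+s$. Faltings \cite{Fa} bounded the degree of the Hodge bundle of a non-isotrivial family of $n$-dimensional abelian varieties over $C\setminus S$, and Deligne \cite{De} obtained the sharp bound $n\chi/2$. By a theorem of Viehweg and Zuo \cite{VZ}, a family attaining it is parametrized by a Shimura curve. We ask how close the other families can come to this bound when they have real multiplication.

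Let $K$ be a totally real field of degree $n\geq2$, with embeddings $\sigma_1,\dots,\sigma_n$, and let $\Gamma\subset PSL_2(\O_K)$ have finite index. Let $\pi:X\to\overline{\H^n/\Gamma}$ be a projective resolution of the Baily--Borel compactification, with exceptional divisor $E$. We measure degrees with the pull-back $L$ of the $\Q$-line bundle of modular forms of weight $2$, which is twice the Hodge class. If $X$ is toroidal over the cusps, then $K_X+E-L$ is represented by a divisor supported over the elliptic points. In particular $L=K_X+E$ when $\Gamma$ is torsion-free.

Rousseau and Touzet \cite[Theorems A and B]{RT} used the canonical foliations of $X$ to prove
\begin{equation}\label{RT}
\deg f^*(K_X+E)\leq n\chi
\end{equation}
for non-constant $f:C\to X$ with $f^{-1}(E)\subset S$, together with a Second Main Theorem having the same constant $n$. These inequalities are steps towards the following conjecture and its analytic counterpart.

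\begin{conjecture}[Vojta]
Let $A$ be an ample divisor on $X$, $\epsilon>0$ and $\gamma\geq1$. There is a proper subvariety $Z\subset X$ such that
$$\deg f^*(K_X+E)\leq\chi+\epsilon\deg f^*A+O(1)$$
whenever $C$ has gonality at most $\gamma$, $f^{-1}(E)\subset S$ and $f(C)\not\subset Z$.
\end{conjecture}

A geometric inequality of this type has recently been announced by OpenAI; we know it through the account in \cite[\S1]{GHX}. For entire curves on surfaces, see \cite{GHX,SMT}. The conjecture does not identify $Z$, and its error term depends on $X$ and $\gamma$. Our results have a weaker constant, but their exceptional set is explicit and they are uniform in the field.

By a \emph{$\Q$-form} we mean a Lie subalgebra $\g\subset\slt(K)$ over $\Q$ with $\g\otimes_\Q K=\slt(K)$. There are then unique $h_j\in PGL_2(\R)$ such that $\sigma_j=\Ad(h_j)\circ\sigma_1$ on $\g$. When it is non-empty, the set
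$$\{z\in\H^n : z_j=h_jz_1\text{ for all }j\}$$
covers an algebraic curve, whose strict transform in $X$ is called a \emph{Shimura curve}. For torsion-free $\Gamma$ these curves give equality in (\ref{RT}), and they are Zariski dense (compare \cite{ACG}).

Call $f:C\to X$ \emph{admissible} if $\pi\circ f$ is non-constant and lifts to a holomorphic map from the universal cover of $C\setminus S$ to $\H^n$, equivariant for a homomorphism $\pi_1(C\setminus S)\to\Gamma$. The maps in (\ref{RT}) are admissible. So is the moduli map of a non-isotrivial family over $C\setminus S$, even if it passes through elliptic points.

\begin{thma}
For every $\gamma\geq 1$ there is $\delta(\gamma)>0$, independent of $n$, $K$ and $\Gamma$, with the following property. If $C$ has gonality at most $\gamma$, and $f:C\to X$ is admissible with image not contained in a Shimura curve, then
$$\deg f^*L\leq(1-\delta(\gamma))\,n\,(2g-2+s).$$
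\end{thma}

The same gap appears on the analytic side. Write $T_f$ for the order function, $N_1$ for the counting function truncated at level one, and $\|$ for validity outside a set of radii of finite measure.

\begin{thmb}
There is an absolute constant $\delta>0$ such that every non-constant entire curve $f:\C\to X$, contained neither in $E$ nor in a Shimura curve, satisfies
$$T_f(r,L)\leq(1-\delta)\,n\,N_1(r,f^*E)+O(\log^+T_f(r))\ \|.$$
\end{thmb}

For fixed $n$, we then show that the gap decays at most like a power of the gonality, with exponent smaller than one.

\begin{thmc}
For every $\epsilon>0$ there is $c=c(n,\epsilon)>0$ such that, under the hypotheses of Theorem A,
$$\deg f^*L\leq\big(n-c\,\gamma^{-5/6-\epsilon}\big)(2g-2+s).$$
\end{thmc}

The gonality is at most $g+1\leq3\chi$, so we obtain a statement with no restriction on $C$.

\begin{corollary}
For every $\epsilon>0$ there is $c(n,\epsilon)>0$ such that every admissible $f:C\to X$ whose image is not contained in a Shimura curve satisfies
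$$\deg f^*L\leq n\chi-c(n,\epsilon)\,\chi^{1/6-\epsilon}.$$
\end{corollary}

For a semistable family, $n\chi-\deg f^*L$ counts the zeros of the determinant of the Kodaira--Spencer map. Thus, away from Shimura curves, $n$ and the number of these zeros bound both $g$ and $s$. We do not know whether $\delta(\gamma)$ can be chosen independent of $\gamma$. Note also that our statements concern $L$, and make no claim about the elliptic part of $K_X+E$.

Eyssidieux and Mok \cite{EM} studied a gap phenomenon for subvarieties that are almost geodesic at every point. Near equality in (\ref{RT}) gives this only on average. We use the integrality of the monodromy to deduce that most of the curve is then very close to Shimura curves. This is related to Takeuchi's criterion \cite{Ta} and to the closing lemma of \cite{EMV}. Section \ref{tan} shows that such closeness is impossible unless the curve lies in a Shimura curve.

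\section{A tangency inequality}\label{tan}

\subsection{The defect}
Let $\Sigma=\Lambda\backslash\H$ be a hyperbolic Riemann surface, with $\Lambda$ torsion-free. The symbols $dA$, $\nabla$, $\Delta$ and the balls $B(x,r)\subset\H$ refer to the metric of curvature $-1$. We identify functions on $\Sigma$ with $\Lambda$-invariant functions on $\H$.

Fix $\rho:\Lambda\to PSL_2(\O_K)$ and a non-constant equivariant holomorphic map $(f_1,\dots,f_n):\H\to\H^n$ \emph{which does not lie over a Shimura curve}. Until Section \ref{quant}, implied constants are absolute unless indicated otherwise. We write $\av_j=\frac1n\sum_j$ and
$$p_j=\|df_j\|^2,\qquad D_j=1-p_j,\qquad D=\av_jD_j.$$
These functions take values in $[0,1]$, by the Schwarz lemma. We have
\begin{equation}\label{lap}
\Delta\log\im f_j=-p_j,\qquad \Delta\log p_j=-2D_j\quad\text{where }p_j\neq0.
\end{equation}
If $\Sigma=C\setminus S$, its area is $2\pi\chi$. The Petersson metric computes degrees \cite{Mu}, so
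\begin{equation}\label{deg}
n\chi-\deg f^*L=\frac n{2\pi}\int_\Sigma D\,dA.
\end{equation}

For bounded measurable functions $u,v$ on $\Sigma$, write $u\preceq v$ if $u\leq v+\Delta\Phi$ as distributions, for some locally integrable $\Phi$ on $\Sigma$ which is bounded above. This relation is transitive and compatible with positive linear combinations. When $\Sigma=\C\setminus S$ with $S$ closed and discrete, put
$$T(r,u)=\frac1{2\pi}\int_1^r\frac{dt}t\int_{|z|<t}u\,dA.$$

\begin{lemma}\label{order}
\begin{enumerate}
\item If $\bar u(x)$ is the mean of $u$ on $B(x,1)$, then $u\preceq\bar u$.
\item If $\Sigma=C\setminus S$ and $u\preceq v$, then $\int u\,dA\leq\int v\,dA$.
\item If $\Sigma=\C\setminus S$ and $u\preceq v$, then $T(r,u)-T(r,v)$ is bounded above.
\end{enumerate}
\end{lemma}

\begin{proof}
The averaging kernel minus the Dirac mass is the Laplacian of an integrable radial function of compact support. Its convolution with $u$ is bounded, which proves (1).

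In a standard coordinate at a puncture, $\Delta(-\log\log|z|^{-1})=1$. So $\Phi-c\log\log|z|^{-1}$ is subharmonic and bounded above for large $c$, and extends subharmonically. Hence $\Delta\Phi\,dA$ extends as a measure with non-negative masses at $S$. Now (2) follows from Stokes' formula and (3) from Jensen's formula.
\end{proof}

\subsection{Integrality and the cusps}
The arithmetic input is the classical discriminant argument.

\begin{lemma}\label{liou}
An element $t\in\O_K$ belongs to $\Z$ in each of the following cases:
\begin{enumerate}
\item all the $\sigma_jt$ lie in an interval of length less than $1$;
\item $\prod_j(1+|\sigma_jt|)^{1/n}\leq H$, and at least $9n/10$ of the $\sigma_jt$ lie in an interval of length less than $H^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $t$ has $d\geq2$ distinct conjugates $t_a$. The mean of $\log|t_a-t_b|$ over $a\neq b$ is non-negative, which excludes (1). In case (2), at least half of the pairs lie in the interval. For the others, use $|t_a-t_b|\leq(1+|t_a|)(1+|t_b|)$. The mean is then less than $\frac12\log H^{-4}+2\log H=0$.
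\end{proof}

For $z=k\sqrt{-1}$ with $k\in SL_2(\R)$, let $\|Y\|_z$ be the Hilbert--Schmidt norm of $k^{-1}Yk$. The function $\log\|Y\|_z$ is $1$-Lipschitz in $z$. In a suitable orthonormal basis of $(\slt(\R),\|\cdot\|_z)$, the form $\tr(YY')$ is $\operatorname{diag}(1,1,-1)$. Put $\mathcal L=\slt(\O_K)$ and
$$|Y|_x=\prod_j\|\sigma_jY\|_{f_j(x)}^{1/n},\qquad m(x)=\min\Big(1,\inf_{Y\in\mathcal L\setminus0}|Y|_x\Big).$$
The next lemma is a form of the plurisubharmonicity at the cusps used in \cite{BT}.

\begin{lemma}\label{cusp}
The function $\log m$ is finite and $1$-Lipschitz on $\Sigma$. There is a smooth $F\geq1/m-4$ on $\Sigma$ with $\Delta F\leq O(1)$.
\end{lemma}

\begin{proof}
If $|Y|_x,|Y'|_x<1$, the algebraic integer $\tr(YY')$ has norm less than $1$ in absolute value, so it vanishes. All such vectors therefore lie on one nilpotent $K$-line. Since $|aY|_x=|N_{K/\Q}a|^{1/n}|Y|_x$, on $\{m<1\}$ we have locally $m=|Y|_x$ for a fixed nilpotent $Y\neq0$. The first assertion follows.

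For this $Y$, each $\|\sigma_jY\|_z$ is $1/\im(k_jz)$ for some $k_j\in SL_2(\R)$. By (\ref{lap}), $\Delta\log m=\av_jp_j\geq|\nabla\log m|^2$. Thus $1/m$ is superharmonic on $\{m<1\}$. Take $F=\kappa(1/m)$, with $\kappa$ smooth and convex, $\kappa=0$ on $[0,2]$ and $\kappa'=1$ on $[4,\infty)$.
\end{proof}

\subsection{Contact with a Shimura curve}
Assume for the rest of this section that $f_1$ is non-constant, and let $\H^\circ=\{f_1'\neq0\}$. Let $\g$ be a $\Q$-form. The trace form is $\Z$-valued on $\g\cap\mathcal L$; let $\disc\g$ be the absolute value of its determinant. Put
$$\varphi_j=h_j^{-1}\circ f_j,\qquad \xi_j=\frac{|\varphi_j-f_1|^2}{4\,|\im\varphi_j|\im f_1}.$$
Thus $\xi_j=\sinh^2\frac12d(f_1,\varphi_j)$ if $\det h_j>0$, and $\xi_j=\cosh^2\frac12d(f_1,\overline{\varphi_j})$ otherwise. In both cases, the operator norm of $\Ad h_j$ from $\|\cdot\|_{f_1(x)}$ to $\|\cdot\|_{f_j(x)}$ satisfies
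\begin{equation}\label{op}
\|\Ad h_j\|\asymp1+\xi_j(x).
\end{equation}

\begin{lemma}\label{basis}
Suppose that $\g$ has a basis of vectors $Y\in\mathcal L$ with $\|\sigma_jY\|_{f_j(x)}\leq H$ for all $j$. Then $\disc\g\leq H^6$, $m(x)\geq1/H$ and $\xi_j(x)\ll H^3$.
\end{lemma}

\begin{proof}
The Gram determinant of the basis for the trace form is a non-zero integer. Its absolute value is the squared volume of the basis for each of the $n$ norms. This gives $1\leq\disc\g\leq H^6$, and Cramer's rule gives $\|\Ad h_j\|\ll H^3$. Finally, any $Y'\in\mathcal L\setminus0$ has $\tr(YY')\neq0$ for some basis vector $Y$, whence $H|Y'|_x\geq1$.
\end{proof}

For $x\in\H^\circ$, choose a M\"obius coordinate $w$ which sends $\H$ to the unit disc and $f_1(x)$ to $0$. Write the germ $\varphi_j\circ f_1^{-1}$ as $w\mapsto\varphi(w)$, and set
$$Z_j(x)^2=|\varphi(0)|^2+|\varphi'(0)-1|^2+|\varphi''(0)|^2\in[0,\infty].$$
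Fix a smooth non-decreasing $\kappa_1$, equal to the identity on $[0,\frac18]$ and constant on $[\frac14,\infty]$. Put $W_j=\xi_j+\kappa_1(Z_j^2)$.

With $\mathcal S$ the Schwarzian derivative, $q_j=(f_1'f_j')^2(\mathcal Sf_j-\mathcal Sf_1)$ is a polynomial in the derivatives of $f_1$ and $f_j$. Define $Q_j$ by
\begin{equation}\label{Q}
\sqrt{Q_j(x)}=\frac{|q_j|\,(\im x)^6}{p_1^3\,(\im f_1\im f_j)^2}
=\frac{|\varphi'\varphi'''-\frac32(\varphi'')^2|}{4(1-|\varphi|^2)^2}\bigg|_{w=0}.
\end{equation}
Let $\xi$, $W$, $Q$ be the averages over $j$. We write $\xi_\g$, $W_\g$ when necessary. The essential point is that $Q$ does not depend on $\g$, and is $\Lambda$-invariant.

\begin{lemma}\label{local}
\begin{enumerate}
\item The zeros of $\xi$ are isolated, and $\Delta\log\xi\geq p_1$.
\item On $\H^\circ$ we have $p_1^6Q\ll1$, and $\Delta\log Q\geq-12$ unless $Q\equiv0$.
\item On $\H^\circ$ we have $|\nabla W|^2\ll W(W+Q)$ and $|\Delta W|\ll W+Q$.
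\item If $D_1(y)$ is small enough and $0<r<1$, then
$$(W+Q)(y)\ll r^{-6}\sup\nolimits_{B(y,r)}\xi.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By our standing assumption, the holomorphic functions $\varphi_j-f_1$ are not all zero. The function $\xi\im f_1$ is a sum of log-subharmonic functions, hence is log-subharmonic. Now use (\ref{lap}).

(2) The first bound is Cauchy's inequality in disc coordinates centred at $x$, $f_1(x)$ and $f_j(x)$. For the second, note that $p_1^6Q\,(\im x)^{-12}$ is log-subharmonic and use (\ref{lap}).

(3) By the Cauchy--Schwarz inequality, it suffices to treat each $j$. Where $Z_j>\frac12$, the term $\kappa_1(Z_j^2)$ is constant and $W_j\asymp1+\xi_j$. The gradient and Hessian of $\cosh d$ on $\H\times\H$ are $O(\cosh d)$, so the Schwarz lemma gives $|\nabla\xi_j|,|\Delta\xi_j|\ll1+\xi_j$.

At a point where $Z_j\leq\frac12$, we have $W_j\asymp Z_j^2$. Near this point $W_j=G(w,a(w))$, where $a=(\varphi-w,\varphi'-1,\varphi'')$ is holomorphic and $G$ is a fixed smooth function vanishing to second order along $a=0$. By (\ref{Q}), $|a'(0)|\ll Z_j+\sqrt{Q_j}$. The chain rule gives
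$$|\partial_wW_j|\ll Z_j\big(Z_j+\sqrt{Q_j}\big),\qquad|\partial_w\partial_{\bar w}W_j|\ll Z_j^2+Q_j.$$
The claim follows since $p_1\leq1$.

(4) By the Schwarz lemma and Montel's theorem, $f_1$ is close to an isometry on $B(y,1)$. Let $M_j=\sup_{B(y,r/2)}\xi_j$. If $M_j\leq cr^6$ with $c$ small, Cauchy's inequalities for $\varphi-w$ give $(W_j+Q_j)(y)\ll r^{-6}M_j$. Otherwise the same bound follows from $(W_j+Q_j)(y)\ll1+\xi_j(y)$. As $\xi_j$ is subharmonic, $M_j$ is at most a constant times its mean on $B(y,r)$. Now average over $j$.
\end{proof}

\begin{lemma}\label{sep}
There is an absolute $c_1>0$ such that, for every $N\geq1$, the sets
$$\{x\in\H^\circ:W_\g(x)<c_1N^{-10}m(x)^{40}\},\qquad\disc\g\leq N,$$
are pairwise disjoint and form a locally finite family in $\H$.
\end{lemma}

\begin{proof}
Let $x$ lie in the set attached to $\g$. Since $\xi(x)\leq1$, (\ref{op}) gives $|Y|_x\ll\|\sigma_1Y\|_{f_1(x)}$ on $\g$. For the latter norm, $\g\cap\mathcal L$ therefore has minimum $\gg m(x)$ and covolume at most $\sqrt N$. By Minkowski's theorem it contains a basis of $\g$ with norms $\ll H:=\sqrt N\,m(x)^{-2}$. By (\ref{op}), all the conjugates of this basis have norms $\ll nH$. This proves local finiteness.

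Suppose that $x$ also lies in the set attached to $\g'$, and put $\theta_0=c_1H^{-20}$. Let $t=\tr(YY')$ with $Y,Y'$ in the two bases. By (\ref{op}), $\prod_j(1+|\sigma_jt|)^{1/n}\ll H^2$. For at least $9n/10$ indices, both $W_j(x)$ and $W_j'(x)$ are at most $20\theta_0$. For these, comparison of $1$-jets shows that $h_j^{-1}h_j'$ is within $O(\sqrt{\theta_0})$ of the identity in the coordinate $w$. Hence
$$|\sigma_jt-\sigma_1t|\ll\sqrt{\theta_0}\,H^2=\sqrt{c_1}\,H^{-8}.$$
For small $c_1$, Lemma \ref{liou} gives $t\in\Z$. So $\g'$ pairs rationally with $\g$, which forces $\g'=\g$.
\end{proof}

\subsection{The tangency inequality}
We need one fact from potential theory.

\begin{lemma}\label{hartogs}
For every $\epsilon>0$ there is $r\in(0,1)$ such that every positive superharmonic $\tau$ on $B(x,3)$ satisfies $\tau(y)\leq\frac32\inf_{B(y,r)}\tau$ for all $y\in B(x,1)$ outside a set of relative area $\epsilon$.
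\end{lemma}

\begin{proof}
Otherwise take counterexamples $\tau_k$ with $r_k\to0$, normalized by $\inf_{B(x,2)}\tau_k=1$. A subsequence converges in $L^1_{loc}$ and almost everywhere to a superharmonic $\tau$. Hartogs' lemma \cite[Theorem 4.1.9]{Ho} gives $\liminf_k\inf_{B(y,r_k)}\tau_k\geq\tau(y)\geq1$. So $\tau_k(y)/\inf_{B(y,r_k)}\tau_k\to1$ almost everywhere, a contradiction.
\end{proof}

Given $\eta>0$, let $\mathcal T_N\subset\Sigma$ be the set of points $x$ such that $D_1(x)\leq\eta$ and, for some $\Q$-form $\g$ with $\disc\g\leq N$,
$$\sup\nolimits_{B(x,3)}\xi_\g\leq\eta\,N^{-10}m(x)^{40}.$$

\begin{theorem}\label{TAN}
There are absolute constants $\eta,c_2>0$ such that, for all $N\geq1$,
$$1\preceq c_2\,(\one_{\Sigma\setminus\mathcal T_N}+D_1).$$
\end{theorem}

\begin{proof}
We glue the local functions $\log\xi_\g$ to the global function $\log Q$. Smoothing $\log m$ with a radial kernel gives a smooth $\theta$ on $\Sigma$ with
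$$\theta\leq c_1N^{-10}m^{40}\ll\theta,\qquad|\nabla\log\theta|+|\Delta\log\theta|\ll1.$$
Fix a smooth non-decreasing $\kappa_2$ with $\kappa_2(t)=2t+3$ for $t\leq-2$ and $\kappa_2(t)=0$ for $t\geq-1$. For $\disc\g\leq N$, define on $\Omega_\g=\{W_\g<\theta\}\subset\H^\circ$
$$\Psi=\max\Big\{\log\frac{\xi_\g}\theta,\ \kappa_2\Big(\log\frac{W_\g}\theta\Big),\ 2\log\frac Q\theta\Big\}.$$
On the rest of $\H^\circ$, put $\Psi=\max\{0,2\log(Q/\theta)\}$. Since $\xi\leq W$, the two formulas agree where $\theta/e\leq W_\g<\theta$. By Lemma \ref{sep}, $\Psi$ is well defined and continuous, with value $-\infty$ on at most a discrete set. It is $\Lambda$-invariant, because $\Ad\rho(\Lambda)$ permutes the $\Q$-forms and preserves their discriminants.

We claim that $\Delta\Psi\geq-O(1)$ near any point where $\Psi$ is finite. Locally, $\Psi$ is the maximum of those terms which attain the maximum at that point. The first and third terms satisfy the bound by Lemma \ref{local}(1),(2). If the second attains the maximum, then $Q\ll W$ nearby, since $\kappa_2(t)\leq2t+4$. Lemma \ref{local}(3) then bounds $|\nabla\log W|$ and $|\Delta\log W|$, which proves the claim.

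Let $\mathcal G$ be the open set of points of the $\Omega_\g$ where the first term is strictly the largest. On $\mathcal G$ we have $\Delta(\Psi+\log\theta)\geq p_1$. Choose $c>0$ with $c\Delta F\leq\frac12$, and set
$$\Phi=\Psi+\log\theta+12\log p_1-cF.$$
By Lemma \ref{local}(2), $\Phi\leq O(1)-\log\theta-cF$, which is bounded above by Lemma \ref{cusp}. By (\ref{lap}), there is an absolute $c_3$ with
$$\Delta\Phi\geq p_1-c_3\one_{\Sigma\setminus\mathcal G}-24D_1-\tfrac12$$
outside a discrete set. As $\Phi$ is bounded above, this holds on all of $\Sigma$. Thus
\begin{equation}\label{half}
\tfrac12\preceq c_3\one_{\Sigma\setminus\mathcal G}+25D_1.
\end{equation}

Take $r$ from Lemma \ref{hartogs}, with $\epsilon=1/(4c_3)$. Let $x\in\mathcal T_N$, with $\Q$-form $\g$. On $B(x,3)$, the function $\tau=\log(\theta(x)/\xi_\g)$ is superharmonic and at least $\log(1/\eta)-O(1)$. For $y\in B(x,1)$, put $\tau_r(y)=\inf_{B(y,r)}\tau$. For small $\eta$, Lemma \ref{local}(4) gives
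$$\log\frac{W+Q}\theta(y)\leq-\tau_r(y)+O(1),\qquad\log\frac\xi\theta(y)\geq-\tau(y)-O(1).$$
If $\eta$ is small enough, every $y$ with $\tau(y)\leq\frac32\tau_r(y)$ therefore lies in $\mathcal G$. By Lemmas \ref{hartogs} and \ref{order}(1), $\one_{\Sigma\setminus\mathcal G}\preceq\epsilon+\one_{\Sigma\setminus\mathcal T_N}$. Substituting in (\ref{half}) finishes the proof.
\end{proof}

\section{Short loops and gonality}

In this section $\mathcal U\subset\Sigma$ is one of the following:
\begin{itemize}
\item $\mathcal U=\Sigma=C\setminus S$, where $C$ has gonality at most $\gamma$;
\item $\mathcal U=\{|z|<t\}\setminus S$ in $\Sigma=\C\setminus S$, where the circle $|z|=t$ avoids $S$, and $\gamma=1$.
\end{itemize}
In both cases there is a holomorphic map $\mathcal U\to\P^1$ which is at most $\gamma$-to-one. The next lemma combines the method of Hersch and Yang--Yau \cite{He,YY} with the iteration of Lipton and Tarjan \cite{LT}.

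\begin{lemma}\label{cut}
For every $a>0$, one can cut $\mathcal U$ into pieces of area at most $a$, along finitely many analytic arcs of total length $\ll\sqrt{\gamma/a}\,\area(\mathcal U)$.
\end{lemma}

\begin{proof}
Consider a piece, not necessarily connected, of area $v>a$. By Hersch's lemma, after a M\"obius transformation its map to the unit sphere has mean zero. The energy of this map is at most $8\pi\gamma$. One coordinate $u$ has mean square at least $\frac13$. Since $|u|\leq1$, the sets $\{u>\frac1{12}\}$ and $\{u<-\frac1{12}\}$ both have area at least $v/12$. The coarea formula gives a regular level in between, of length $\ll\sqrt{\gamma v}$.

Cut along this level and repeat. Each cut costs $O(\sqrt{\gamma/v})$ per unit area of the piece. The areas $v>a$ of the successive pieces containing a given point decrease geometrically, so the total cost per unit area is $O(\sqrt{\gamma/a})$.
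\end{proof}

Let $\ell(x)$ be the least number such that two non-commuting elements of $\Lambda$ move $x$ by at most $\ell(x)$. Put $\mathcal P_\ell=\{x:\ell(x)>\ell\}$.

\begin{proposition}\label{loops}
For every $\epsilon>0$ there is $\ell=\ell(\epsilon,\gamma)$ such that
$$\area(\mathcal P_\ell\cap\mathcal U)\leq\epsilon\area(\mathcal U)+2\length(\partial\mathcal U).$$
\end{proposition}

\begin{proof}
Let $\iota$ be the injectivity radius. Apply Lemma \ref{cut}, and let $V$ be a connected component of a piece, containing a point $x$ with $\iota(x)>2a+2$. We claim that $\area V\leq\length\partial V$. This is clear if $\length\partial V>a$, so assume the contrary. If $V$ left $B(x,2a+2)$, every circle about $x$ of radius in $[1,2a+2)$ would either lie in $V$ or meet $\partial V$. The radii of each kind have measure at most $a$, which is impossible. So $V$ lifts to $\H$, and the claim is the linear isoperimetric inequality. Summing, we get
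$$\area(\mathcal U\cap\{\iota>2a+2\})\leq O(\sqrt{\gamma/a})\area(\mathcal U)+\length(\partial\mathcal U).$$

On the open set $\{2\iota(x)<\ell(x)\}$, the element of least displacement is unique up to inversion and locally constant. Hence $\sinh\iota$ is locally proportional either to the hyperbolic cosine of the distance to a geodesic, or to $1/\im x$ in a suitable coordinate. In both cases $\mathbf v=\nabla\log\sinh\iota$ satisfies $|\mathbf v|\leq1$ and $\operatorname{div}\mathbf v=1$.

The function $\psi=\min(1,(\ell(x)-2\iota(x))/a)$ is non-negative and $4/a$-Lipschitz. A bounded vector field has no flux at the cusps, so integrating $\operatorname{div}(\psi\mathbf v)$ gives
$$\area(\mathcal U\cap\{\psi=1\})\leq\tfrac4a\area(\mathcal U)+\length(\partial\mathcal U).$$
Since $\mathcal P_{5a+4}\subset\{\iota>2a+2\}\cup\{\psi=1\}$, it remains to take $a$ large.
\end{proof}

\section{The Arakelov inequality}

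\begin{proposition}\label{key}
For every $\ell$ there is $c(\ell)$, independent of $n$ and $K$, such that
$$1\preceq c_2\one_{\mathcal P_\ell}+c(\ell)D.$$
\end{proposition}

\begin{proof}
Suppose first that $f_1$ is non-constant. Let $x\notin\mathcal P_\ell$ satisfy $D(x),D_1(x)\leq\epsilon$. We show that $x\in\mathcal T_N$, for $N$ large and $\epsilon$ small in terms of $\ell$ alone. Below, $o(1)$ refers to $\epsilon\to0$ with $\ell$ fixed, uniformly in all other data.

Call $j$ \emph{good} if $D_j(x)\leq\sqrt\epsilon$. The index $1$ is good, and at most $\sqrt\epsilon\,n$ indices are not. For good $j$, the Schwarz lemma and Montel's theorem give $g_j\in PSL_2(\R)$ with $g_jx=f_j(x)$ and $d(f_j,g_j)=o(1)$ on any ball of fixed radius about $x$.

Choose non-commuting $\alpha,\beta\in\Lambda$ moving $x$ by at most $\ell$. Let $A,B\in SL_2(\O_K)$ be the squares of lifts of $\rho(\alpha),\rho(\beta)$, and regard $\alpha^2,\beta^2$ as elements of $SL_2(\R)$ in the same way. For all $j$, the Schwarz lemma gives $\|\sigma_jA\|_{f_j(x)},\|\sigma_jB\|_{f_j(x)}\ll_\ell1$. For good $j$, equivariance gives
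\begin{equation}\label{near}
g_j^{-1}\sigma_j(A)g_j=\alpha^2+o(1),\qquad g_j^{-1}\sigma_j(B)g_j=\beta^2+o(1)
\end{equation}
in the norm $\|\cdot\|_x$. By Lemma \ref{liou}, $\tr A$, $\tr B$ and $\tr AB$ lie in $\Z$.

The elements $\alpha^2,\beta^2$ generate a free Fuchsian group of rank two, whose quotient is a one-holed torus or a pair of pants. The trace of their commutator is accordingly at most $-2$ or at least $18$ (see \cite{Go}). So $\tr(ABA^{-1}B^{-1})\neq2$. Hence $1,A,B,AB$ form a $K$-basis of $M_2(K)$, and their $\Q$-span is an algebra.

The traceless part of this algebra is a $\Q$-form $\g$, with basis $2M-\tr M$ for $M=A,B,AB$. Lemma \ref{basis} gives $\disc\g\leq N(\ell)$, $m(x)\gg_\ell1$, and $\xi_j\ll_\ell1$ on $B(x,3)$ for every $j$. The basis has volume at least $1$, so (\ref{near}) gives $\Ad(g_j^{-1}h_jg_1)=1+o(1)$ for good $j$. For these indices $\xi_j=o(1)$ on $B(x,3)$. Thus $\xi=o(1)$ there, and $x\in\mathcal T_N$.

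Theorem \ref{TAN} now gives $1\preceq c_2\one_{\mathcal P_\ell}+c'(\ell)(D+D_1)$, with $c'(\ell)\geq1$. This is trivially true if $f_1$ is constant. The same inequality holds with any index in place of $1$, and we average over the indices.
\end{proof}

\begin{proof}[Proof of Theorem A]
The surface $\Sigma=C\setminus S$ is hyperbolic, since the lift of $f$ is non-constant. By Proposition \ref{loops}, there is $\ell=\ell(\gamma)$ with $c_2\area(\mathcal P_\ell)\leq\frac12\area(\Sigma)$. Proposition \ref{key} and Lemma \ref{order} give $\int D\,dA\geq\area(\Sigma)/(2c(\ell))$. We conclude by (\ref{deg}).
\end{proof}

\begin{remark}
The constant cannot be replaced by $o(n)$. For a prime $p=2n+1$, the modular embedding of the triangle group $(2,p,\infty)$ \cite{CW} gives an admissible curve with $g=0$ and $s=3$ which is not a Shimura curve. Its degree is $\sum_{k=1}^n(\frac12-\frac kp)=n^2/(4n+2)$. Hence $\delta(1)\leq\frac34$.
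\end{remark}

\section{The second main theorem for entire curves}

\subsection{Nevanlinna theory}
Let $f$ be as in Theorem B and put $S=f^{-1}(E)$. The restriction of $f$ to $\Sigma=\C\setminus S$ has a non-constant equivariant lift to $\H^n$. So $S$ has at least two points, and $\Sigma$ has a hyperbolic metric $\varrho|dz|$. Error terms in this section may depend on $f$ and $X$. Write
$$N_1(r)=N_1(r,f^*E),\qquad T(r)=T(r,1),\qquad a(r)=rT'(r),$$
and let $J(r)=\int_1^r\length\{|z|=t\}\,dt/t$. Note that $N_1(r)\gg\log r$.

\begin{lemma}\label{nev}
Outside a set of finite measure, $T(r)\leq(1+o(1))N_1(r)$ and $J(r)=o(N_1(r))$.
\end{lemma}

\begin{proof}
By Borel's lemma, $a\leq rT^2$ and $a'\leq a\log^2(2+a)$ outside a set of finite measure. The mean of $\varrho^2$ on $|z|=r$ is $a'(r)/r$. Jensen's formula for $\log\varrho$ and the concavity of the logarithm give
$$T(r)-N_1(r)\leq\tfrac12\log(a'(r)/r)+O(1)\leq O(\log T(r)+\log\log r).$$
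This proves the first assertion.

The circle $|z|=t$ has length at most $2\pi\sqrt{ta'(t)}$. The Cauchy--Schwarz inequality with weight $\log(r/t)+T(r)/a(r)$ yields
$$J(r)^2\ll T(r)\log\Big(1+\frac{a(r)\log r}{T(r)}\Big).$$
If $S$ is finite, the logarithm on the right is bounded. If $S$ is infinite, it is $O(\log r+\log T(r))=o(N_1(r))$.
\end{proof}

\subsection{Proof of Theorem B}
Choose $\ell=\ell(1/(2c_2),1)$ in Proposition \ref{loops}; this is an absolute constant. Integrating that proposition against $dt/t$ gives
$$c_2T(r,\one_{\mathcal P_\ell})\leq\tfrac12T(r)+O(J(r)).$$
By Proposition \ref{key} and Lemma \ref{order}(3), there is an absolute $\delta\in(0,\frac12)$ with
$$T(r,D)\geq2\delta\,T(r)-O(J(r)+1).$$
The weight of the Petersson metric on $L$ differs from a smooth weight by $O(\log\log\|s_E\|^{-1})$, where $s_E$ defines $E$ and has small norm. By Jensen's formula, concavity and the First Main Theorem,
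$$T_f(r,L)=n\big(T(r)-T(r,D)\big)+O(\log^+T_f(r)).$$
By Lemma \ref{nev}, the first term on the right is at most $(1-2\delta+o(1))\,nN_1(r)$ outside a set of finite measure. \qed

\section{A quantitative approach}\label{quant}

We prove Theorem C. Now $\Sigma=C\setminus S$, and implied constants may depend on $n$ and $\epsilon$. For $\mathcal E\subset\Sigma$, write $|\mathcal E|=\area(\mathcal E)/\area(\Sigma)$. As $\gamma$ is only an upper bound for the gonality, we may assume that it is large; $o(1)$ refers to $\gamma\to\infty$. By (\ref{deg}), it suffices to derive a contradiction from
\begin{equation}\label{hyp}
\int_\Sigma D\,dA\leq\gamma^{-5/6-\epsilon}\area(\Sigma).
\end{equation}
We use the parameters
$$\lambda=\log\gamma,\qquad T=\gamma\lambda^8,\qquad R=\log T,\qquad t=\gamma^{-5/3-\epsilon},\qquad b=RtT.$$
They satisfy
\begin{equation}\label{small}
b\,T^{2/3}=\gamma^{-\epsilon+o(1)}.
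\end{equation}

\subsection{The size of the defect}
Where $p_j(x)\neq0$, let $g_j(x)\in PSL_2(\R)$ be the isometry which sends $x$ to $f_j(x)$ and whose differential at $x$ is a positive multiple of $df_j$. For $\alpha\in\Lambda$,
\begin{equation}\label{equi}
g_j(\alpha x)\,\alpha=\sigma_j(\rho(\alpha))\,g_j(x).
\end{equation}
Put $D^*=\max_jD_j$ and $\mathcal B=\{D^*>t\}$.

\begin{lemma}\label{defect}
We have $|\nabla D_j|\leq2D_j$, and $\|g_j^{-1}dg_j\|_x\ll D_j(x)$ where $D_j\leq\frac12$. Moreover $|\{D^*>e^{-2}t\}|\ll\gamma^{-\epsilon/3}$.
\end{lemma}

\begin{proof}
In disc coordinates centred at $x$ and $f_j(x)$, write $f_j=a_1z+a_2z^2+\cdots$ with $a_1=\sqrt{p_j(x)}$. The Schwarz--Pick lemma for $f_j/z$ gives $|a_2|\leq D_j(x)$. Hence $|\nabla D_j|=2a_1|a_2|\leq2\sqrt{p_j}\,D_j$. The derivative of $g_j$ at the origin is a smooth function of $(a_1,a_2)$ vanishing at $(1,0)$, which gives the second bound.

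If $f_j$ is non-constant, (\ref{lap}) gives $\Delta D_j=2p_jD_j-|\nabla D_j|^2/p_j\geq2D_j-6D_j^2$. Either $D_j\equiv0$ or $D_j>0$ everywhere. For $\frac12<q<1$ it follows that
$$\Delta D_j^q\geq2q(2q-1)D_j^q-6D_j.$$
Thus $\int D_j^q\,dA\ll_q\int D_j\,dA$ by Lemma \ref{order}, and this is trivial for constant $f_j$. By (\ref{hyp}), $|\{D^*>e^{-2}t\}|\ll_qt^{-q}\gamma^{-5/6-\epsilon}$. Take $q$ close to $\frac12$.
\end{proof}

On $U=\{D^*<e^{30}t\}$, put $Y_j=g_j(x)^{-1}\sigma_j(Y)g_j(x)$ for $Y\in M_2(K)$. Define a norm on $\mathcal L\otimes\R$ by
$$[Y]_x=T^{-2/3}\|Y_1\|_x+b^{-1}\max_j\|Y_j-Y_1\|_x.$$
For $k=1,2,3$, let $\nu_k(x)$ be the least $\nu$ such that the $Y\in\mathcal L$ with $[Y]_x\leq e^\nu$ span a $K$-space of dimension at least $k$. These functions are $\Lambda$-invariant by (\ref{equi}). Since $tT^{2/3}\leq b$, Lemma \ref{defect} shows that $\log[Y]_x$, and hence $\nu_k$, is locally Lipschitz on $U$ with bounded gradient.

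\subsection{Existence of a short vector}

\begin{lemma}\label{one}
There is $\Omega\subset\Sigma\setminus\mathcal B$ with $|\Sigma\setminus\Omega|\ll\lambda^{-2}$ on which $\nu_1\leq O(1)$.
\end{lemma}

\begin{proof}
Cut $\Sigma$ by Lemma \ref{cut}, with $a=\gamma\lambda^6$. Call a geodesic segment of length $R$ \emph{good} if it avoids $\mathcal B$ and the cuts. By Crofton's formula, the proportion of segments meeting the cuts is $\ll R\lambda^{-3}$. A segment meeting $\mathcal B$ spends a time at least $1$ in $\{D^*>e^{-2}t\}$. By invariance of the Liouville measure, such segments have proportion $\ll R\gamma^{-\epsilon/3}$. Let $\Omega$ be the set of points from which at least half of the segments are good. Then $|\Sigma\setminus\Omega|\ll\lambda^{-2}$.

Fix $x\in\Omega$, and assume after conjugation that $x=\sqrt{-1}$. Let $\mathcal V\subset B(x,R)$ be the union of the good segments issuing from $x$. It has area $\gg T$, and its image in $\Sigma$ has area at most $a$.

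Lift $g_j(x)$ to $SL_2(\R)$, and extend the lift along the segments. For $z\in\mathcal V$, write $z=k_zx$ with $k_z=e^{uH}$, where $0\leq u\leq R$ and $H$ is symmetric with eigenvalues $\pm\frac12$. Along the segment, $M_j(z)=g_j(x)^{-1}g_j(z)k_z$ satisfies $M_j^{-1}M_j'=H+O(t)$, by Lemma \ref{defect}. Gronwall's inequality gives
\begin{equation}\label{gron}
M_j(z)=k_z+O(Rt\sqrt T).
\end{equation}
The same estimate holds for the inverses, as the determinants are $1$. In particular $d(f_1(z),g_1(x)z)\ll b$. Since $f_1$ is injective on the unit ball about each point of $\mathcal V$, it is injective on $\mathcal V$.

Let $z$ and $z'=\alpha z$ lie in $\mathcal V$, with $\alpha\in\Lambda$. Lift $\alpha$ to $k_{z'}\,k\,k_z^{-1}$ with $k\in SO(2)$, and lift $\rho(\alpha)$ to $A\in SL_2(\O_K)$. By (\ref{equi}) and (\ref{gron}), there are signs $\varepsilon_j$ such that
$$A_j=\varepsilon_jM_j(z')\,k\,M_j(z)^{-1}=\varepsilon_j\,k_{z'}\,k\,k_z^{-1}+O(b).$$
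Write $z\sim z'$ if all the signs are equal; then $A_j-A_1=O(b)$ for all $j$. The signs are multiplicative, so $\sim$ is an equivalence relation with at most $2^n$ classes in each $\Lambda$-orbit. By the Cauchy--Schwarz inequality,
$$\int_{\mathcal V}\#\{z'\in\mathcal V:z'\sim z\}\,dA(z)\geq\frac{\area(\mathcal V)^2}{2^na}\gg T\lambda^2.$$

Let $\mathcal A$ be the set of matrices $A$ arising from equivalent pairs. They satisfy $1\leq\|A_1\|\ll T$. Given $A$ and $z$, there is at most one $z'$, because $f_1(z')=\sigma_1(A)f_1(z)$. Moreover $z$ and $A_1z$ both lie in $B(x,R+1)$. Two balls of radius $R+1$ with centres at distance $d$ meet in area $\ll Te^{-d/2}$, so each $A$ contributes $\ll T/\|A_1\|$ to the integral. Hence
$$\sum_{A\in\mathcal A}\|A_1\|^{-1}\gg\lambda^2.$$
By dyadic decomposition, there is $1\leq T'\ll T$ such that $\gg\lambda T'$ elements of $\mathcal A$ satisfy $\|A_1\|\leq T'$.

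The map $A\mapsto2A-\tr A\in\mathcal L$ is at most two-to-one on $SL_2(\O_K)$. We thus obtain more than $T'$ distinct vectors whose first components lie in a three-dimensional ball of radius $2T'$. Two of them have a difference $Y\neq0$ with $\|Y_1\|\ll T^{2/3}$. Also $Y_j-Y_1=O(b)$, so $[Y]_x\ll1$.
\end{proof}

\subsection{Control of the successive minima}
The next argument is in the spirit of the non-divergence estimates of \cite{EMM}.

\begin{lemma}\label{three}
There is a compact $\Omega'\subset\Sigma\setminus\mathcal B$ with $|\Sigma\setminus\Omega'|\ll\lambda^{-2}$ on which $\nu_3\leq3\sqrt\lambda$.
\end{lemma}

\begin{proof}
For non-zero $Y\in\slt(\R)$, a direct computation at $z=\sqrt{-1}$ gives
$$\Delta\log\|Y\|_z=8\tau^2-6\tau+2\geq\tfrac78,$$
where $\tau\|Y\|^2$ is the squared norm of the antisymmetric part of $Y$. By homogeneity the lower bound holds on all of $\H$.

Fix $k\in\{1,2\}$. On the open set where $\nu_{k+1}>\nu_k$, the vectors with $[Y]_x<e^{\nu_{k+1}(x)}$ span a locally constant $K$-space of dimension $k$. Let $Y$ generate this space if $k=1$, and its orthogonal for the trace form if $k=2$. The field $\mathbf v=\nabla\log\|\sigma_1Y\|_{f_1(x)}$ does not depend on the generator, so it descends to $\Sigma$. It satisfies $|\mathbf v|\leq1$ and $\operatorname{div}\mathbf v\geq\frac78p_1\geq\frac12$.

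Let $\psi_0=\min(1,\max(0,2-D^*/t))$, so that $|\nabla\psi_0|\leq4\cdot\one_{\mathcal B}$. For a small constant $c>0$, put
$$\psi=\psi_0\,\big(e^{c\min(\nu_{k+1}-\nu_k,\sqrt\lambda)}-1\big).$$
Integrating $\operatorname{div}(\psi\mathbf v)$ gives $\int\psi\,dA\leq2\int|\nabla\psi|\,dA$. On the other hand,
$$|\nabla\psi|\ll c(\psi+1)+e^{c\sqrt\lambda}\one_{\mathcal B}.$$
For small $c$, Lemma \ref{defect} yields $\int\psi\,dA\ll\area(\Sigma)$. The points outside $\mathcal B$ with $\nu_{k+1}-\nu_k\geq\sqrt\lambda$ therefore have relative area $\ll e^{-c\sqrt\lambda}$. Remove them from $\Omega$, and take a compact subset of almost the same area.
\end{proof}

\subsection{Proof of Theorem C}
Let $\Omega''=\{x\in U:\nu_3(x)<4\sqrt\lambda\}$. It contains the $10$-neighbourhood of $\Omega'$. Let $x\in\Omega''$, and let $Y,Y'\in\mathcal L$ satisfy $[Y]_x,[Y']_x<e^{4\sqrt\lambda}$. By (\ref{small}),
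$$|\sigma_j\tr(YY')-\sigma_1\tr(YY')|\ll b\,T^{2/3}e^{8\sqrt\lambda}=o(1),$$
so $\tr(YY')\in\Z$ by Lemma \ref{liou}. These vectors span $\slt(K)$ over $K$, hence their $\Q$-span $V(x)$ has dimension three. It is locally constant and equivariant in $x$.

Choose a basis $Y,Y',Y''$ among these vectors, and put $\omega=\tr([Y,Y']Y'')$. The three brackets form $\omega$ times the dual basis, and $\omega^2$ is a non-zero rational multiple of the Gram determinant. So $\g(x)=\omega V(x)=[V(x),V(x)]$ is a $\Q$-form. Lemma \ref{basis} applies to the brackets with $H=\gamma^2$, and gives
$$\disc\g(x)\leq N:=\gamma^{12},\qquad m(x)\geq\gamma^{-2},\qquad\xi_{\g(x)}(x)\ll\gamma^6.$$

On $\Omega''$, put $u(x)=\log^+(\gamma^{202}\xi_{\g(x)}(x))$. Then $0\leq u\ll\lambda$. By Lemma \ref{local}(1), $u$ is subharmonic, and $\Delta u\geq\frac12$ where $u>0$. Let $\mathcal E$ be the part of $\{u>0\}$ within distance $5$ of $\Omega'$. Convolution with a radial kernel gives a smooth $\psi\geq0$ with bounded Laplacian, compactly supported in $\Omega''$ and equal to $1$ within distance $5$ of $\Omega'$. Then
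$$\tfrac12\area(\mathcal E)\leq\int u\,\Delta\psi\,dA\ll\lambda\area(\Sigma\setminus\Omega').$$
Thus $|\mathcal E|\ll\lambda^{-1}$.

For $x\in\Omega'$, the mean value inequality gives
$$\sup_{B(x,3)}u\ll\lambda\int_{B(x,4)}\one_{\mathcal E}\,dA.$$
By Fubini's theorem, the right-hand side has bounded mean over $\Sigma$. So $u\leq\lambda$ on $B(x,3)$ for all $x\in\Omega'$ outside a set of relative area $O(\lambda^{-1})$. At such a point $D_1(x)\leq t\leq\eta$ and
$$\sup_{B(x,3)}\xi_{\g(x)}\leq\gamma^{-201}\leq\eta\,N^{-10}m(x)^{40},$$
that is, $x\in\mathcal T_N$. Hence $|\Sigma\setminus\mathcal T_N|=o(1)$.

By (\ref{hyp}), the mean of $D_1$ is also $o(1)$; in particular $f_1$ is non-constant. Integrating Theorem \ref{TAN} now gives $1\leq o(1)$, which is the required contradiction. \qed

\end{document}
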